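\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Ordering of the C and P transitions in the PNJL model and in QCD}

\bigskip
\small

We study the C violation temperature $T_{\rm C}$ and the P restoration temperature $T_{\rm P}$ at $\theta=\pi$ and at the Roberge-Weiss point, for nonzero quark mass $m$.
In the two-flavor PNJL and EPNJL models, we prove that $T_{\rm C}\le T_{\rm P}$ for every Polyakov potential and that equality requires a first-order transition.
For QCD with $N_c$ colors and $N_f$ degenerate flavors, we derive a sum rule.
If the plane of $\theta$ and the imaginary chemical potential is free of singularities at some temperature, two averaged responses $m\bar h$ and $\bar\chi$ must be integers with $N_c\,m\bar h-N_f\,\bar\chi=1$.
This is impossible at any mass if $\gcd(N_c,N_f)>1$.
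It also gives a quantitative obstruction for $N_c=3$ and $N_f=2$, where the massive theory has no anomaly.

\bigskip

With massive dynamical quarks, neither deconfinement nor chiral restoration has an exact order parameter.
Two exact symmetries can take their place.
At imaginary quark chemical potential $\mu=i\Theta T$, QCD has the period $2\pi/N_c$ in $\Theta$, and charge conjugation (C) breaks spontaneously at the Roberge-Weiss (RW) point $\Theta=\pi/N_c$ above a temperature $T_{\rm C}$ [1].
At $\theta=\pi$, parity (P) can break spontaneously [2,3], and it is restored above a temperature $T_{\rm P}$.

Kouno, Sakai, Sasaki, Kashiwa and Yahiro [4] compared the two temperatures at $\theta=\pi$ and $\Theta=\pi/3$.
They found $T_{\rm P}-T_{\rm C}\sim80$MeV in the PNJL model [5] and $\sim8$MeV in the entanglement PNJL (EPNJL) model [6].
They concluded that the two transitions nearly coincide when the two crossovers at $\theta=\Theta=0$ do.
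In Ref. [7], they further observed that at least one of C and P is broken at every temperature.
These are numerical results for particular Polyakov potentials and parameters.

Model-independent orderings were later obtained from 't Hooft anomalies.
Gaiotto, Kapustin, Komargodski and Seiberg [8] ordered deconfinement and CP restoration in pure Yang-Mills theory.
For massless quarks, the RW transition is tied to chiral restoration [9--12].
The closest of these works to ours is that of Shimizu and Yonekura [9], who used fractional instantons and the discrete axial symmetry for $\gcd(N_c,N_f)>1$.
A quark mass breaks the chiral symmetries on which Refs. [9--12] rely.
For massive quarks, an anomaly involving $\theta$ is known in four dimensions when $\gcd(N_c,N_f)>1$ [13--15].
It is absent for coprime $N_c$ and $N_f$ [14,16], and in particular in the case studied in Ref. [4].

In this paper, we first prove the ordering in the PNJL and EPNJL models, with no assumption on the transitions at $\theta=\Theta=0$ (Theorem 1).
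We then derive a sum rule for thermal QCD which holds at any mass and includes the coprime case (Theorem 2).
For even $N_c$ and $N_f$, we obtain a stronger statement at the single point $(\theta,\Theta)=(\pi,\pi/N_c)$ (Theorem 3).

We begin with the two-flavor models at $\theta=\pi$ and $\Theta=\pi/3$.
As in Refs. [4,7], we keep the isoscalar condensates $\sigma$ and $\eta$, the Polyakov loop $\Phi={\rm tr}L/3$ with $L\in SU(3)$, and $\Psi=\Phi e^{i\Theta}$.
Let $c\in(0,1/2)$ be the relative strength of the determinant interaction [3], and put
$$M_{\rm s}=m-2(1-2c)G\sigma,\qquad M_{\rm p}=2G\eta,\qquad M^2=M_{\rm s}^2+M_{\rm p}^2 .$$
The mean-field potential of Ref. [7] then reads
\begin{align}
\Omega&={\cal U}(\Phi,T)+\frac{(M_{\rm s}-m)^2}{4(1-2c)G}+\frac{M_{\rm p}^2}{4G}+\Omega_q ,\label{Om}\\
\Omega_q&=-\frac{6}{\pi^2}\int_0^\Lambda dp\,p^2E-\frac{2T}{\pi^2}\int_0^\infty dp\,p^2\ln|F|^2,\qquad
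F=1+3\Psi y-3\Psi^*y^2-y^3,\nonumber
\end{align}
where $E=\sqrt{p^2+M^2}$ and $y=e^{-E/T}$.
We allow the Polyakov potential ${\cal U}$ and the coupling $G=G(\Phi)>0$ to be arbitrary functions invariant under $\Phi\to e^{2\pi i/3}\Phi$ and $\Phi\to\Phi^*$.
The PNJL model has $G=G_s$, and the EPNJL model has $G=G_s[1-\alpha_1\Phi\Phi^*-\alpha_2(\Phi^3+{\Phi^*}^3)]$.

The equilibrium states are the global minima of $\Omega$.
A minimum is C symmetric if $\Psi$ is real, and P symmetric if $M_{\rm p}=0$.
Let $G_0$ be the minimum of $G$ on the segment $0\le\Psi\le1/3$, and define
$$M_*=\frac{m}{2c},\qquad
I_0(M)=\frac{6}{\pi^2}\int_0^\Lambda dp\,\frac{p^2}{E}
=\frac{3}{\pi^2}\Bigl[\Lambda\sqrt{\Lambda^2+M^2}-M^2\,{\rm arsinh}\frac{\Lambda}{M}\Bigr].$$

\medskip\noindent
{\bf Theorem 1.} {\it A global minimum of $\Omega$ is P symmetric if and only if $M\le M_*$.
Every C-symmetric global minimum satisfies
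\begin{equation}
I_0(M)-\frac{2}{\pi}MT\le\frac{1}{2G_0}.\label{bound}
\end{equation}
Hence, at any temperature for which $I_0(M_*)-2M_*T/\pi>1/(2G_0)$, no global minimum preserves both C and P, whatever ${\cal U}$ is.}

\medskip\noindent
{\it Proof.}
At fixed $M$ and $\Phi$, the potential is a strictly convex quadratic function of $M_{\rm s}\in[-M,M]$.
Its minimum is at $M_{\rm s}=\min(M,M_*)$, which proves the first statement.
After this minimization, $\Omega={\cal U}+W+\Omega_q$ with
\begin{equation}
W(M)=\begin{cases}
\dfrac{(M-m)^2}{4(1-2c)G}&(M\le M_*),\\[3mm]
\dfrac{M^2}{4G}-\dfrac{m^2}{8cG}&(M\ge M_*).
\end{cases}\label{W}
\end{equation}
This function is continuously differentiable, with $W'(0)<0$ and $W'(M)\le M/(2G)$.

Next we locate the C-symmetric minima.
We have
$$F=(1-y)(1+y+y^2+3y\,{\rm Re}\Psi)+3iy(1+y)\,{\rm Im}\Psi .$$
If $\Psi$ is real, $F$ vanishes at $y=1$.
The matrix $e^{i\Theta}L$, whose determinant is $-1$, then has the eigenvalues $-1$ and $e^{\pm i\varphi}$.
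Thus $\Psi=(2\cos\varphi-1)/3\in[-1,1/3]$, and $F>0$ for $0<y<1$.
Suppose that $\Psi=-r<0$.
A $\mathbb{Z}_3$ rotation takes it to $re^{i\pi/3}$ without changing ${\cal U}$ or $G$.
It raises ${\rm Re}\Psi$, and hence raises $|F|$ for all $0<y<1$ and lowers $\Omega$.
A C-symmetric global minimum therefore has $0\le\Psi\le1/3$.

On this segment, $F=(1-y)(1+by+y^2)$ with $b=1+3\Psi\in[1,2]$.
Differentiation gives
$$\frac{\partial\Omega_q}{\partial M}=-MI(M),\qquad
I(M)=I_0(M)-\frac{4}{\pi^2}\int_0^\infty dp\,\frac{p^2}{E}f,\qquad
f=\frac{by+2y^2}{1+by+y^2}-\frac{y}{1-y}.$$
Since $\partial f/\partial b=y(1-y^2)/(1+by+y^2)^2>0$, the function $f$ is at most its value at $b=2$,
$$f\le g(x)\equiv\frac{2}{e^x+1}-\frac{1}{e^x-1},\qquad x=\frac ET .$$
The function $g$ satisfies $-g(x)\le1/x$, and its first moment vanishes:
$$\int_0^\infty dx\,x\,g(x)=2\cdot\frac{\pi^2}{12}-\frac{\pi^2}{6}=0 .$$
Put $a=M/T$, and let $s(x)=\sqrt{x^2-a^2}$ for $x>a$ and $s(x)=0$ otherwise.
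Then
$$\frac1{T^2}\int_0^\infty dp\,\frac{p^2}{E}f\le\int_0^\infty dx\,s\,g
=\int_0^\infty dx\,(x-s)(-g)\le\int_0^\infty dx\,\frac{x-s}{x}=\frac{\pi a}{2}.$$
This shows that $I(M)\ge I_0(M)-2MT/\pi$.
Together with $W'(0)<0$, it excludes a minimum at $M=0$.
At a minimum we therefore have $MI(M)=W'(M)\le M/(2G_0)$, which gives (\ref{bound}).
The left side of (\ref{bound}) is strictly decreasing in $M$, so the last statement follows. $\square$

\medskip
The eigenvalue $-1$ gives one color a zero Matsubara frequency, as in Yonekura's derivation of the anomaly of massless QCD [10].
Theorem 1 rests on the fact that, for three colors, this color cancels the largest $T^2$ term that the other two can contribute to the gap equation.

We now take the standard parameters $\Lambda=631.5$MeV, $G_s=5.498$GeV$^{-2}$, $m=5.5$MeV and $c=0.2$, with $\alpha_1=\alpha_2=0.2$ in the EPNJL model.
On the segment, $G/G_s=1-0.2\Psi^2+0.4\Psi^3\ge134/135$.
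In both models we then have
$$M_*=13.75{\rm MeV},\qquad \frac1{2G_0}<0.0917{\rm GeV}^2,$$
$$I_0(M_*)>0.1209{\rm GeV}^2,\qquad I_0(120{\rm MeV})>0.1130{\rm GeV}^2 .$$
The condition of Theorem 1 holds for all $T\le3.3$GeV, five times the cutoff.
Throughout this range, $T_{\rm C}\le T_{\rm P}$ for every Polyakov potential.
Moreover, for $T\le250$MeV, Eq. (\ref{bound}) forces $M>120$MeV as long as C is unbroken.
The two transitions can therefore coincide there only through a first-order jump of $M$ by more than $106$MeV.
If the P restoration is continuous, it occurs strictly above $T_{\rm C}$.

Equation (\ref{W}) also explains the resemblance between $\eta$ at $\theta=\pi$ and $\sigma$ at $\theta=0$ noted in Ref. [4].
In the P-broken phase, the potential is exactly that of the massless model at $\theta=0$ and the same $\Theta$, minus $m^2/(8cG)$.
In the original PNJL model, this difference is a constant.

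We turn to $SU(N_c)$ QCD with $N_f$ flavors of common mass $m>0$.
With $\theta_B=N_c\Theta$, the parameters $(\theta,\theta_B)$ form a torus with both periods $2\pi$.
We call a point {\it regular} if the three-dimensional theory at that temperature is trivially gapped.
This means a unique state, finite spatial correlation lengths and no topological order.
In particular, C and P are unbroken wherever they are symmetries.
As is usual in anomaly matching, we take this to include the following two properties on a spatial torus of large side $\ell$.

\smallskip
(R1) The partition function is nonzero in slowly varying backgrounds that stay in the regular region, also when boundary conditions are twisted by symmetries.

(R2) Expectation values of local gauge-invariant operators have a gradient expansion in such backgrounds, uniformly on compact sets of regular points.
\smallskip

Let $\theta_B$ vary slowly in space, and couple the flavor $j$ to a weak static abelian magnetic field ${\bf B}_j$.
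Write the topological charge as $Q=\int d^3x\,q$.
We count ${\bf B}_j$ as two derivatives.
Through three derivatives, the only nonvanishing rotational scalars containing these fields are $\nabla\theta_B\cdot{\bf B}_j$.
By (R2) and flavor symmetry, the magnetic fields change $\langle q\rangle$ by
\begin{equation}
\delta\langle q\rangle=\frac{\chi(\theta,\theta_B)}{4\pi^2}\sum_j\nabla\theta_B\cdot{\bf B}_j+\cdots .\label{chi}
\end{equation}
Similarly, a baryonic magnetic field ${\bf B}$, for which ${\bf B}_j={\bf B}/N_c$, changes the pseudoscalar density of one flavor by
\begin{equation}
-\delta\Bigl\langle\int_0^{1/T}d\tau\,\bar\psi_1\gamma_5\psi_1\Bigr\rangle=\frac{h(\theta,\theta_B)}{4\pi^2}\,\nabla\theta_B\cdot{\bf B}+\cdots .\label{h}
\end{equation}
We denote by $\bar\chi$ and $\bar h$ the averages over the $(\theta,\theta_B)$ torus.
The orientation and the sign of $\gamma_5$ are fixed in the proof below.

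\medskip\noindent
{\bf Theorem 2.} {\it Suppose that, at some $T>0$ and $m>0$, every point of the $(\theta,\theta_B)$ torus is regular.
Then $m\bar h$ and $\bar\chi$ are integers, and
\begin{equation}
N_c\,m\bar h-N_f\,\bar\chi=1 .\label{sum}
\end{equation}
In particular, if $\gcd(N_c,N_f)>1$, the torus contains a non-regular point at every temperature and every quark mass.}

\medskip\noindent
{\it Proof.}
Take $\theta_B=2\pi x/\ell$, and let ${\bf B}_j$ point along $x$ with magnitude $2\pi n_j/\ell^2$.
We require that $N_cn_j$ and $n_j-n_k$ be integers.
The fractional abelian fluxes are then compensated by 't Hooft twists [17] of the color field.
The flavor $j$ takes values in a rank-$N_c$ bundle whose first Chern class has one unit in the $x\tau$ plane and $N_cn_j$ units in the $yz$ plane.
Its curvature is the sum of the traceless color field and an abelian part with the fluxes $1/N_c$ and $n_j$.
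We orient the four-torus so that the product of the two unit fluxes is $+1$.
For each color configuration, the index theorem gives
\begin{equation}
{\rm ind}\,D_j=Q+N_c\cdot\frac1{N_c}\cdot n_j=Q+n_j\in\mathbb{Z}.\label{ind}
\end{equation}

Let $Z_n(\theta)$ be the partition function in this background, with the weight $e^{i\theta Q}$.
By (\ref{ind}), the function $e^{i\theta n_1}Z_n(\theta)$ has the period $2\pi$.
By (R1), it has no real zero for large $\ell$.
Its logarithmic derivative is $i\langle{\rm ind}\,D_1\rangle_n$, so its winding number is
$$k(n)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\langle{\rm ind}\,D_1\rangle_n\in\mathbb{Z}.$$

Now integrate (\ref{chi}) over space.
Here $|\nabla\theta_B||{\bf B}_j|\ell^3=4\pi^2|n_j|$, and $\theta_B$ covers its period once.
The omitted terms have at least four derivatives and contribute $O(1/\ell)$.
With (\ref{ind}), we obtain
\begin{equation}
k(n)-k(0)=n_1+\bar\chi\sum_jn_j+O(1/\ell).\label{k}
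\end{equation}
The left side is an integer for all large $\ell$, so the limit of the right side is an integer.
The choice $n=(1,0,\dots,0)$ shows that $\bar\chi\in\mathbb{Z}$.
The choice $n=(1/N_c,\dots,1/N_c)$ shows that $(1+N_f\bar\chi)/N_c\in\mathbb{Z}$.

It remains to identify the second integer.
Nonzero modes of $D_1$ cancel in pairs in the trace with $\gamma_5$.
In each color configuration, with the sign of $\gamma_5$ matched to (\ref{ind}),
$$-m\Bigl\langle\int d^4x\,\bar\psi_1\gamma_5\psi_1\Bigr\rangle=m\,{\rm Tr}\,\gamma_5(D_1+m)^{-1}={\rm ind}\,D_1 .$$
For $n_j=1/N_c$, the flux of ${\bf B}$ is $2\pi$, and integrating (\ref{h}) gives $k(n)-k(0)=m\bar h+O(1/\ell)$.
Comparison with (\ref{k}) yields $m\bar h=(1+N_f\bar\chi)/N_c$, which is (\ref{sum}).
Any common divisor of $N_c$ and $N_f$ divides the left side of (\ref{sum}), which proves the last statement. $\square$

\medskip
The winding argument is of the type used for the Thouless pump [18].
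The use of correlated fractional fluxes follows Refs. [9,13--15] and the quantization of axion couplings [19].
Theorem 2 carries the obstruction to nonzero temperature and mass together, and turns it into a numerical condition when there is no anomaly.

To translate it into an ordering, we need an assumption on the phase diagram:

\smallskip
(A) If a window $T_{\rm P}<T<T_{\rm C}$ opens at $\theta=\theta_B=\pi$, the whole torus is regular at some temperature in the window.
\smallskip

\noindent
This holds if the P-violating and C-violating lines are the only singularities in the window, provided that P violation lasts longest and C violation starts first at their intersection.
Under (A), we obtain $T_{\rm C}\le T_{\rm P}$ at every quark mass whenever $\gcd(N_c,N_f)>1$.
This includes QCD with three colors and three degenerate flavors.

For $N_c=3$ and $N_f=2$, the solutions of (\ref{sum}) are
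$$(m\bar h,\bar\chi)=\dots,\ (-3,-5),\ (-1,-2),\ (1,1),\ (3,4),\ \dots .$$
Under (A), P can therefore be restored before C is broken only if
\begin{equation}
|\bar h|\ge\frac1m,\qquad\hbox{and}\qquad\bar\chi\le-2\ \ \hbox{or}\ \ \bar\chi\ge1 .\label{crit}
\end{equation}
A window that survives toward the chiral limit thus needs the response $h$ to diverge at least as fast as $1/m$.
If instead $|h|\le H$ on regular tori, then $T_{\rm C}\le T_{\rm P}$ for all $m<1/H$.
For comparison, a bounded $h$ would give $\bar\chi\to-1/2$ as $m\to0$, and decoupling of heavy quarks would give $\bar\chi\to0$.
Both values are well inside the interval excluded by (\ref{crit}).

When $N_c$ and $N_f$ are both even, no assumption on the rest of the torus is needed.
The following is the massive counterpart of the argument of Ref. [9], with P in place of the axial symmetry.

\medskip\noindent
{\bf Theorem 3.} {\it If $N_c$ and $N_f$ are even, the point $\theta=\theta_B=\pi$ is not regular for any $T>0$ and $m>0$.}

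\medskip\noindent
{\it Proof.}
We construct a background in which the partition function vanishes.
Let ${\cal L}$ be the line bundle with a uniform unit flux in the $yz$ plane, and let $K(a)$ be the line bundle with temporal holonomy $e^{ia}$.
Take a rank-$N_c$ bundle $V$ with the fixed determinant ${\cal L}^{N_c/2}\otimes K(\pi)$, so that $\theta_B=\pi$.
Half of the flavors take values in $V$, and the other half in $V\otimes{\cal L}^{-1}$.
Thus $n_j=\pm1/2$.

In the $x$ direction, we impose $V|_{x=\ell}\cong\overline V|_{x=0}\otimes{\cal L}$.
This is a twist by C combined with the exchange of the two sets of flavors.
It is compatible with the determinant because $K(-\pi)\cong K(\pi)$.
One allowed color configuration is
$$V=({\cal L}\oplus1)^{\oplus(N_c/2-1)}\oplus\bigl[{\cal L}\otimes K(\pi x/\ell)\bigr]\oplus K(\pi-\pi x/\ell),$$
where the twist exchanges the two members of each pair.
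Only the last pair has a field in the $x\tau$ plane.
On this pair, the traceless color fluxes are $(\pi,-\pi)$ in both the $x\tau$ and the $yz$ planes.
Hence $Q=(\pi^2+\pi^2)/(4\pi^2)=1/2$.

Since $\pi_1$ and $\pi_2$ of $SU(N_c)$ vanish, any other color bundle in the same background is isomorphic to this one outside a ball.
The two differ by an integer number of instantons.
Therefore $Q\in\mathbb{Z}+1/2$ for all configurations.

The reflection $x\to\ell-x$ preserves ${\cal L}$ and $K(\pi)$, and inverts the twist.
The twist equals its inverse up to a phase of the quark field.
This phase is removed by a quark-number rotation, because C reverses such rotations.
The reflection thus preserves the background and the weight at $\theta=0$, while it reverses $Q$.
The sectors of charge $\pm Q$ have equal weights $Z_Q$, and
$$Z(\theta=\pi)=\sum_{Q=1/2,\,3/2,\dots}2Z_Q\cos\pi Q=0$$
for every $\ell$.
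This contradicts (R1) at a regular point. $\square$

\medskip
For even $N_c$ and $N_f$, we conclude that $T_{\rm C}\le T_{\rm P}$ at every mass, unless the intervening phase is itself non-regular, for example through flavor breaking, gapless modes or topological order.

In summary, the ordering found numerically in Refs. [4,7] holds in the PNJL and EPNJL models for every Polyakov potential, and exact simultaneity requires a first-order transition.
In QCD with $\gcd(N_c,N_f)>1$, a singularity is present at every temperature and mass.
Two questions remain open.
We have not bounded $T_{\rm P}-T_{\rm C}$ from above, and we have not proved that (\ref{crit}) always fails in two-flavor QCD.
The sum rule reduces the second question to a bound on one response coefficient: under (A), the estimate $-2<\bar\chi<1$ on regular tori would establish $T_{\rm C}\le T_{\rm P}$ at all quark masses.

\bigskip

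\begin{flushleft}

\centerline{\bf References}

[1] A. Roberge and N. Weiss, Nucl. Phys. B {\bf 275}, 734 (1986).

[2] R. Dashen, Phys. Rev. D {\bf 3}, 1879 (1971).

[3] D. Boer and J. K. Boomsma, Phys. Rev. D {\bf 78}, 054027 (2008).

[4] H. Kouno, Y. Sakai, T. Sasaki, K. Kashiwa and M. Yahiro, arXiv:1009.1924 (2010).

[5] K. Fukushima, Phys. Lett. B {\bf 591}, 277 (2004).

[6] Y. Sakai, T. Sasaki, H. Kouno and M. Yahiro, arXiv:1006.3648 (2010).

[7] H. Kouno, Y. Sakai, T. Sasaki, K. Kashiwa and M. Yahiro, arXiv:1101.5746 (2011).

[8] D. Gaiotto, A. Kapustin, Z. Komargodski and N. Seiberg, arXiv:1703.00501 (2017).

[9] H. Shimizu and K. Yonekura, arXiv:1706.06104 (2017).

[10] K. Yonekura, arXiv:1901.08188 (2019).

[11] S. K. Kobayashi, T. Yokokura and K. Yonekura, arXiv:2305.01217 (2023).

[12] S. Chen, A. Cherman and R. D. Pisarski, arXiv:2603.09977 (2026).

[13] D. Gaiotto, Z. Komargodski and N. Seiberg, arXiv:1708.06806 (2017).

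[14] C. C\'ordova, D. S. Freed, H. T. Lam and N. Seiberg, arXiv:1905.13361 (2019).

[15] M. M. Anber and E. Poppitz, arXiv:1909.09027 (2019).

[16] Y. Hayashi and Y. Tanizaki, arXiv:2402.04320 (2024).

[17] G. 't Hooft, Nucl. Phys. B {\bf 153}, 141 (1979).

[18] D. J. Thouless, Phys. Rev. B {\bf 27}, 6083 (1983).

[19] Y. Choi, M. Forslund, H. T. Lam and S.-H. Shao, arXiv:2309.03937 (2023); M. Reece, arXiv:2309.03939 (2023).

\end{flushleft}

\end{document}
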